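# Nonexistence of three-dimensional spatiotemporal solitons in multimode waveguides with normal dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the existence problem for shape-preserving spatiotemporal solitons in graded-index waveguides with normal dispersion. For a self-defocusing Kerr nonlinearity, variational calculations on the Gross-Pitaevskii equation with a two-dimensional parabolic potential predict a stable soliton at every pulse energy $E$. We prove that this equation has no localized steady state, whatever the energy, propagation constant or vorticity. The result extends to general guiding index profiles and polynomial nonlinearities. The proof combines continuation to complex time with the finite propagation speed of the stationary equation. We also explain why the variational description works at low energies. For small $E$, we construct pulses that solve the stationary equation up to an error $e^{-(4\pi^2-\varepsilon)/E}$, for any $\varepsilon>0$, and keep their shape with exponential accuracy over distances of order $E^{-3}$.

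## I. Introduction

A *soliton* is a wave packet whose linear spreading is cancelled exactly by nonlinearity. In optics, cancelling dispersion gives temporal solitons, and cancelling diffraction gives spatial ones [1]. When both are cancelled together, one obtains a *spatiotemporal soliton* (STS), or *light bullet* [2]. In a homogeneous Kerr medium with anomalous group velocity dispersion (GVD), bullets are destroyed by wave collapse.

A transverse index profile offers a remedy. Stable STSs in parabolic graded-index media were predicted variationally by Yu *et al.* [3] and by Raghavan and Agrawal [4]. Parra-Rivas, Sun and Wabnitz [5] compared such predictions with three-dimensional simulations in two regimes.

The first regime has anomalous GVD and self-focusing nonlinearity. There, exact stable STSs are known to exist at low energies [6], and analytical and numerical work continues [7–9].

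The second regime has normal GVD and self-defocusing nonlinearity. There, the Ritz method gives one STS for each energy, and three stability criteria classify it as stable [5]. Variational vortex bullets have also been reported in defocusing media [10]. The simulations of Ref. [5] follow the prediction at low energies, but show unexplained complex oscillations at higher ones.

To our knowledge, it has not been decided whether these normal-GVD states correspond to exact solutions. Ghidaglia and Saut [11] excluded localized solitons in *homogeneous* media with normal GVD by means of Pohozaev identities. In a waveguide, these identities give no contradiction. The pulse does resonate with higher-order modes, which suggests radiation, as found for quadratic bullets with normal second-harmonic GVD [12]. However, resonance alone does not rule out isolated *embedded solitons* [13]. The related Klein-Gordon breather problem has been treated by exponential asymptotics [14,15], but that approach needs small amplitude and a nonzero Stokes constant.

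In this work, we prove that no normal-GVD STS exists in the parabolic waveguide, with no assumption of smallness, symmetry or genericity. We then construct the approximate states that take its place at low energy.

Section II introduces the model, and Sec. III states the main result and outlines the method. The proof occupies Secs. IV–VI. Section VII treats low-energy quasi-solitons, and Sec. VIII contains our conclusions.

## II. The Gross-Pitaevskii equation with a 2D guiding potential

With $\mathbf r=(x,y)$ and $r=|\mathbf r|$, we consider the Gross-Pitaevskii equation (GPE)

$$
\partial_z u=\frac i2\nabla_\perp^2u+i\frac\delta2\partial_t^2u-\frac i2V(\mathbf r)u-\frac i2f(\mathbf r,|u|^2)u. \tag{1}
$$

We take normal GVD, $\delta=-1$, throughout. The model of Refs. [4,5] has $V=-\rho r^2$ and $f=-2\nu|u|^2$. Here $\rho<0$ for a guiding medium, and $\nu=1$ ($\nu=-1$) for a self-focusing (self-defocusing) one. The pulse energy is $E=\int|u|^2\,d\mathbf r\,dt$.

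A shape-preserving state $u=v(\mathbf r,t)e^{i\mu z}$, with $\mu$ real, satisfies

$$
v_{tt}+Lv+f(\mathbf r,|v|^2)v=0,\qquad L=-\nabla_\perp^2+W,\quad W=V+2\mu. \tag{2}
$$

Drifting states $v(\mathbf r,t-cz)e^{i\mu z}$ are included: writing $v=e^{-ict}\tilde v$ gives Eq. (2) for $\tilde v$, with $\mu$ replaced by $\mu+c^2/2$.

For $\rho=\nu=-1$, the Ritz solution of Ref. [5] is

$$
v=A\,\mathrm{sech}(\eta t)\,e^{-r^2/2a^2},\quad E=2\pi a\sqrt{6(a^4-1)},\quad \eta=\frac{E}{4\pi a^2},\quad A^2=\frac{\eta E}{2\pi a^2}. \tag{3}
$$

It makes the action stationary under rescalings of amplitude, width and duration. It therefore satisfies the three Pohozaev identities, which is why these cannot decide the question.

## III. The complex-time continuation method

We make two assumptions.

**(H1)** $W$ is real and measurable, with $|W|\le C(1+r^2)^q$ for some integer $q\ge0$. There are $m,R_0>0$ such that $W\ge m^2$ for $r>R_0$.

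**(H2)** $f(\mathbf r,s)=\sum_{j=1}^Jg_j(\mathbf r)s^j$, with real bounded coefficients. Either $\inf g_1>0$, or zero is not an eigenvalue of $L$.

For a parabolic profile, (H1) holds for every $\mu$. For a fiber whose cladding has $V=V_\infty$, it holds in the whole guided range $\mu>-V_\infty/2$.

Set $\widetilde W=\max(W,m^2)$ and $\widetilde L=-\nabla_\perp^2+\widetilde W$. Let $\|\cdot\|$ be the norm of $L^2(\mathbb R^2)$, and let $X$ be the space with norm

$$
\|w\|_X^2=\|\nabla_\perp w\|^2+\|\widetilde W^{1/2}w\|^2 .
$$

We call a complex-valued weak solution of Eq. (2) *localized* if

$$
\int\big(\|v_t\|^2+\|v\|_X^2\big)\,dt<\infty,\qquad f(\mathbf r,|v|^2)v\in L^2(\mathbb R^3). \tag{4}
$$

The second condition follows from the first if $v$ is bounded. It also follows for the Kerr nonlinearity, since $H^1(\mathbb R^3)\subset L^6$. In the model of Ref. [5], condition (4) says just that $E$ and each term of the Hamiltonian are finite.

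**Theorem 1.** *Under (H1) and (H2), the only localized solution of Eq. (2) is $v=0$. For $V=-\rho r^2$ with $\rho<0$ and $f=-2\nu|v|^2$, this conclusion holds for every real $\mu$ and both signs of $\nu$.*

We regard Eq. (2) as a wave equation with evolution variable $t$ and unit propagation speed. Assuming $v\neq0$, we proceed in four steps.

1. Each temporal tail of $v$ is, to leading order, an exponential times a guided mode.
2. Each tail continues holomorphically to an exponentially widening region of complex $t$.
3. Far from the waveguide axis, finite propagation speed allows the two continuations to be extended until they meet.
4. The maximum principle then forces the guided mode to decay doubly exponentially in $r$, which is impossible.

Complex-time continuation is a standard tool in the theory of separatrix splitting [14,15]. Modifying a wave equation inside a cone is familiar from the exterior-energy method of Duyckaerts, Kenig and Merle [16]. It is their combination in steps 3 and 4 that gives a result at arbitrary amplitude.

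## IV. Temporal tails of shape-preserving states

Let $U=(\mathrm{Re}\,v,\mathrm{Im}\,v)\not\equiv0$ be a localized solution, and let primes denote $\partial_t$. Then

$$
U''+LU=N(U),\qquad N(U)=-f(\mathbf r,U_1^2+U_2^2)\,U. \tag{5}
$$

The same formula defines $N$ for $\mathbb C^2$-valued functions. Since $X\subset L^p(\mathbb R^2)$ for $2\le p<\infty$, $N$ is a continuous polynomial map from $X$ to $L^2$. In particular, it is holomorphic. On bounded subsets of $X$,

$$
\|N(Z)-N(\tilde Z)\|\le C\big(\|Z\|_X+\|\tilde Z\|_X\big)^2\|Z-\tilde Z\|_X. \tag{6}
$$

We write $n(t)=\|U(t)\|_X$. The constants $C,c>0$ may depend on $U$, but not on $t$ or on the parameters $t_0$ and $\ell$ introduced below.

### A. Conservation law

Equation (5) can be written as $U''+\widetilde LU=B$, where $B=(\widetilde W-W)U+N(U)$ belongs to $L^2(\mathbb R^3)$.

Let $\Pi$ be the spectral projection of $\widetilde L$ on a bounded interval. The function $e_\Pi=\|\Pi U'\|^2+\|\Pi U\|_X^2$ is integrable in $t$, and so is its derivative $2\langle\Pi B,\Pi U'\rangle$. Hence $e_\Pi\to0$ as $t\to\pm\infty$, and

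$$
\sup_te_\Pi\le2\|\Pi B\|_{L^2(\mathbb R^3)}\|\Pi U'\|_{L^2(\mathbb R^3)}.
$$

Applying this bound to intervals $(k,k']$ with $k\to\infty$ shows that the spectral truncations of $(U,U')$ converge uniformly in $t$. Thus $(U,U')$ is continuous in $X\times L^2$ and tends to zero as $t\to\pm\infty$.

The first integral of Eq. (5) must then vanish:

$$
\|U'\|^2+\langle LU,U\rangle+\int G(\mathbf r,|U|^2)\,d\mathbf r=0,\qquad G(\mathbf r,s)=\int_0^sf(\mathbf r,s')\,ds'. \tag{7}
$$

Since $n$ is bounded, Eq. (7) gives $\|U'\|\le Cn$, and we also have $\|B\|\le Cn$. The function $e_0=\|U'\|^2+n^2$ is therefore comparable to $n^2$ and satisfies $|e_0'|=2|\langle B,U'\rangle|\le Ce_0$. It follows that

$$
n(t)\ge c\,e^{-C|t|}\qquad\text{for all }t. \tag{8}
$$

This subsection has not used the last sentence of (H2).

### B. Exponential decay

The function $\widetilde W-W$ is bounded and compactly supported. By Weyl's theorem, the essential spectrum of $L$ lies in $[m^2,\infty)$. So $L$ has finitely many nonpositive eigenvalues, each of finite multiplicity.

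Denote the negative eigenvalues by $-\kappa_j^2$, with $0<\kappa_1<\kappa_2<\cdots$, and their projections by $P_j$. Let $P_h=\sum_jP_j$, let $P_0$ project on $\ker L$, and let $P_e=1-P_h-P_0$. On the range of $P_e$ we have $\langle Lw,w\rangle\ge c\|w\|_X^2$.

Define $K=\sum_j\kappa_jP_j$, $Y_\pm=P_hU'\pm KU$ and $h^2=\|Y_+\|^2+\|Y_-\|^2$. Then

$$
Y_\pm'=\pm KY_\pm+P_hN,\qquad \|P_hU\|_X\le Ch.
$$

Because $\|P_hU'\|^2-\|KU\|^2=\langle Y_+,Y_-\rangle$, Eq. (7) gives

$$
c\|P_eU\|_X^2+\int G\,d\mathbf r\le h^2. \tag{9}
$$

Take $t$ sufficiently negative that $n$ and $h$ are small, and consider the two alternatives in (H2).

- If $P_0=0$, we use $|\int G|\le Cn^4$ in Eq. (9). This gives $n^2\le C(h^2+n^4)$, so $n\le Ch$.
- If $\inf g_1>0$, then $\int G\ge c\|U\|_{L^4}^4-Cn^6$. Equation (9) gives $\|P_eU\|_X^2+\|U\|_{L^4}^4\le C(h^2+n^6)$. All norms on $\ker L$ are equivalent, so $n\le C(\|U\|_{L^4}+h+\|P_eU\|_X)$. Hence $n^4\le C(h^2+n^6)$, and so $n^4\le Ch^2$.

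In both cases $n\le Ch^{1/2}$ and $\|N\|\le Ch^{3/2}$. By Eq. (8), $h\neq0$, so $L$ has at least one negative eigenvalue.

For sufficiently negative $t$, we now have

$$
\big(\|Y_+\|^2-\|Y_-\|^2\big)'\ge2\kappa_1h^2-Ch^{5/2}\ge0 .
$$

The differentiated quantity vanishes at $-\infty$, so $\|Y_-\|\le\|Y_+\|$. It follows that

$$
(\|Y_+\|^2)'\ge2\kappa_1\|Y_+\|^2-C\|Y_+\|^{5/2}\ge\kappa_1\|Y_+\|^2 .
$$

Thus $h$ and $n$ decay exponentially as $t\to-\infty$.

### C. Leading term of the tail

Let $\Gamma(\sigma)=L^{-1/2}\sin(\sigma L^{1/2})(P_0+P_e)$, interpreted as multiplication by $\sigma$ on $\ker L$. Its norm from $L^2$ to $X$ is at most $C(1+\sigma)$. Variation of constants gives, for any $t_0$,

$$
\begin{aligned}
U(t)={}&\sum_j\frac{P_j}{2\kappa_j}\Big[e^{\kappa_j(t-t_0)}Y_+(t_0)+\int_{t_0}^te^{\kappa_j(t-s)}N(s)\,ds-\int_0^\infty e^{-\kappa_j\sigma}N(t-\sigma)\,d\sigma\Big]\\
&+\int_0^\infty\Gamma(\sigma)N(t-\sigma)\,d\sigma ,
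\end{aligned} \tag{10}
$$

where $N(s)=N(U(s))$. There is no free term in the range of $P_0+P_e$, since no nonzero linear solution in that range tends to zero at $-\infty$.

Suppose that $n=O(e^{bt})$ as $t\to-\infty$, with $b>0$. The last two integrals in Eq. (10) are then $O(e^{3bt})$. If $\kappa_j<3b$, the other two terms contribute $e^{\kappa_jt}\varphi_j+O(e^{3bt})$, with $\varphi_j$ in the range of $P_j$. If $\kappa_j\ge3b$, they contribute $O(|t|e^{3bt})$. Therefore

$$
U(t)=\sum_{\kappa_j<2b}e^{\kappa_jt}\varphi_j+O(e^{2bt}).
$$

If this sum vanishes, we double $b$ and repeat. By Eq. (8), the process must stop. We obtain $\kappa\ge\kappa_1$, $\gamma>0$ and a mode $\varphi\neq0$ such that, in $X$,

$$
U(t)=e^{\kappa t}\varphi+O\big(e^{(\kappa+\gamma)t}\big)\quad(t\to-\infty),\qquad L\varphi=-\kappa^2\varphi. \tag{11}
$$

The same reasoning applies to $U(-t)$. Writing $\beta=\kappa_1$, we have $\|U\|_X+\|U'\|\le Ce^{-\beta|t|}$ for all real $t$.

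## V. Continuation to complex time

### A. Continuation of one tail

For $t_0<0$, consider the simply connected region

$$
\mathcal D=\{t\in\mathbb C:\ \mathrm{Re}\,t<t_0,\ |\mathrm{Im}\,t|<e^{-\beta\,\mathrm{Re}\,t}\}.
$$

We read the right-hand side of Eq. (10) as a map on holomorphic functions $Z:\mathcal D\to X$, with norm $\sup_{\mathcal D}e^{-\beta\,\mathrm{Re}\,t}\|Z(t)\|_X$. The vector $Y_+(t_0)$ is held fixed, and $N(s)$ now means $N(Z(s))$. The integral from $t_0$ to $t$ runs along the real axis to $\mathrm{Re}\,t$ and then vertically. All paths stay in $\mathcal D$, apart from the endpoint $t_0$, and the output is holomorphic.

Since $\kappa_j\ge\beta$ and $\|Y_+(t_0)\|\le Ce^{\beta t_0}$, the free term has norm bounded independently of $t_0$. Fix $M$ larger than twice this bound and larger than $\sup_{t<0}e^{-\beta t}n(t)$. For $Z$ in the ball of radius $M$ and sufficiently negative $t_0$, the remaining terms are bounded as follows.

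- The integrals over $\sigma$ are at most $CM^3e^{3\beta\,\mathrm{Re}\,t}$.
- The real segment contributes at most $CM^3e^{2\beta t_0}e^{\beta\,\mathrm{Re}\,t}$.
- On the vertical segment, $|e^{\kappa_j(t-s)}|=1$ and the length is less than $e^{-\beta\,\mathrm{Re}\,t}$. It contributes at most $CM^3e^{2\beta\,\mathrm{Re}\,t}$.

The nonlinear part of the map thus has norm at most $CM^3e^{\beta t_0}$. By Eq. (6), its Lipschitz constant is at most $CM^2e^{\beta t_0}$. For sufficiently negative $t_0$, the map is a contraction of the ball.

It is also a contraction on continuous functions on the real half-line $t<t_0$, where its fixed point is $U$. Hence $U$ extends holomorphically to $\mathcal D$, with

$$
\|U(t)\|_X\le Me^{\beta\,\mathrm{Re}\,t}. \tag{12}
$$

No nonresonance condition on the $\kappa_j$ has been needed.

### B. Continuation far from the axis

For large $\ell$, put

$$
S=e^{\beta\ell/4},\qquad\Omega_\ell=\{\mathbf r:\ r>R_0+\ell\}.
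$$

Let $\mathrm{Re}\,t<\ell/2$ and $|\mathrm{Im}\,t|<2S$, and set $\zeta=t-\ell$. The unit disc around $\zeta$ lies in $\mathcal D$, because $2S+1<e^{\beta(\ell/2-1)}$ for large $\ell$. Equation (12) and Cauchy's estimate give

$$
\|U(\zeta)\|_X+\|U'(\zeta)\|\le Ce^{\beta\,\mathrm{Re}\,\zeta}\le Ce^{-\beta\ell/2}.
$$

We propagate these complex data over the real interval $0\le\sigma\le\ell$, using the modified potential:

$$
Z_{\sigma\sigma}+\widetilde LZ=N(Z),\qquad(Z,Z_\sigma)|_{\sigma=0}=(U(\zeta),U'(\zeta)). \tag{13}
$$

The linear flow of Eq. (13) is an isometry of $X\times L^2$. By Eq. (6), Picard iteration for data of size $\epsilon$ converges on $[0,\ell]$ whenever $\ell\epsilon^2$ is small, and gives a solution of size at most $2\epsilon$. Here $\ell\epsilon^2\le C\ell e^{-\beta\ell}$, so this applies for large $\ell$.

The iterates are holomorphic in $\zeta$ and converge uniformly. Therefore $F_-(t)=Z(\ell)|_{\Omega_\ell}$ is holomorphic with values in $H^1(\Omega_\ell)$, and

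$$
\|F_-(t)\|_{H^1(\Omega_\ell)}\le Ce^{\beta\,\mathrm{Re}\,t}.
$$

We next identify $F_-$ for real $t$. The difference $D(\sigma)=U(\zeta+\sigma)-Z(\sigma)$ has zero initial data and satisfies

$$
D_{\sigma\sigma}+\widetilde LD=(\widetilde W-W)U(\zeta+\sigma)+\mathcal M(\sigma)D.
$$

Here $\mathcal M$ is multiplication by a matrix that is polynomial in $U$ and $Z$. It is bounded from $X$ to $L^2$, uniformly on $[0,\ell]$. This linear Volterra problem is solved by its convergent Duhamel series.

The source term is supported in $r\le R_0$. The propagator of $\partial_\sigma^2+\widetilde L$ enlarges supports at unit speed, and multiplication by $\mathcal M$ does not enlarge them. Every term of the series is therefore supported in $r\le R_0+\sigma$. Consequently,

$$
F_-(t)=U(t)|_{\Omega_\ell}\qquad\text{for real }t<\ell/2 .
$$

The same construction for $U(-t)$ gives a holomorphic function $F_+$ on $\mathrm{Re}\,t>-\ell/2$, $|\mathrm{Im}\,t|<2S$. It is bounded by $Ce^{-\beta\,\mathrm{Re}\,t}$ and equals $U|_{\Omega_\ell}$ on the real axis.

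The functions $F_\pm$ agree on a real interval, hence throughout their common rectangle. Together they define a holomorphic extension $F$ of $U|_{\Omega_\ell}$ with

$$
\|F(t)\|_{H^1(\Omega_\ell)}\le Ce^{-\beta|\mathrm{Re}\,t|}\qquad\text{on the whole strip }|\mathrm{Im}\,t|<2S. \tag{14}
$$

## VI. Absence of spatiotemporal solitons

### A. Decay of the guided mode

We apply the maximum principle to $e^{\beta t^2/S}F(t)$ on the rectangle $|\mathrm{Re}\,t|\le S/2$, $|\mathrm{Im}\,t|\le S$. By Eq. (14), its norm is at most $Ce^{\beta S/4}e^{-\beta S/2}$ on the vertical sides. On the horizontal sides, it is at most $Ce^{-3\beta S/4}$. Since $e^{\beta t^2/S}\ge1$ for real $t$,

$$
\|U(t)\|_{H^1(\Omega_\ell)}\le Ce^{-\beta S/4}\qquad\text{for }-S/2\le t\le S/2 .
$$

Now take $t=-\beta S/(8\kappa)$, which lies in this interval. Equation (11) gives

$$
\|\varphi\|_{H^1(\Omega_\ell)}\le Ce^{-\beta S/8}+Ce^{-\gamma\beta S/(8\kappa)}\le C\exp\big(-c\,e^{\beta\ell/4}\big) \tag{15}
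$$

for all large $\ell$.

### B. General index profiles

For a parabolic profile, Eq. (15) is already a contradiction, because $\varphi$ is a nonzero polynomial times a Gaussian. For general profiles, we use the weighted $\bar\partial$ inequality of Carleman and Hörmander [17].

Let $\partial,\bar\partial=(\partial_x\mp i\partial_y)/2$. For smooth real $\Psi$ and compactly supported $w\in H^1$,

$$
4\int|\bar\partial w|^2e^\Psi\ge\int(\nabla_\perp^2\Psi)|w|^2e^\Psi .
$$

Indeed, $T=\bar\partial-\tfrac12(\bar\partial\Psi)$ satisfies $[T^*,T]=\tfrac14\nabla_\perp^2\Psi$, and $T(we^{\Psi/2})=e^{\Psi/2}\bar\partial w$. By conjugation, the inequality also holds with $\partial$.

Choose $b(\mathbf r)=b_0(1+r^2)^q\ge2|W+\kappa^2|$, and let $\Phi$ be a polynomial in $r^2$ with $\nabla_\perp^2\Phi=b$. Note that $\log b$ is subharmonic. We apply the inequality first with $\Psi=\Phi$ and then with $\Psi=\Phi+\log b$. For compactly supported $w\in H^2$, this gives

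$$
\int|\nabla_\perp^2w|^2e^\Phi=16\int|\bar\partial\partial w|^2e^\Phi\ge4\int b|\partial w|^2e^\Phi\ge\int b^2|w|^2e^\Phi .
$$

Take $w=\chi_R\varphi$, where $\chi_R$ is a standard smooth cutoff equal to one for $r\le R$ and zero for $r\ge2R$. Since $\nabla_\perp^2\varphi=(W+\kappa^2)\varphi$, we have $\varphi\in H^2_{\rm loc}$ and

$$
\|b\chi_R\varphi\,e^{\Phi/2}\|\le\tfrac12\|b\chi_R\varphi\,e^{\Phi/2}\|+Ce^{CR^{2q+2}}\|\varphi\|_{H^1(r>R)} .
$$

By Eq. (15), the last term tends to zero as $R\to\infty$. Hence $\varphi=0$, contradicting Eq. (11). This proves the first statement of Theorem 1.

### C. Parabolic waveguide with Kerr nonlinearity

For $\nu=-1$ we have $g_1=2$, so (H1) and (H2) hold for every $\mu$.

For $\nu=1$, the Pohozaev argument of Ref. [11] suffices. Multiply Eq. (5) by $U$, integrate over $\mathbb R^3$, and subtract the result from the $t$-integral of Eq. (7). This gives

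$$
2\int|v_t|^2\,d\mathbf r\,dt=-\nu\int|v|^4\,d\mathbf r\,dt ,
$$

so $v=0$. The proof of Theorem 1 is complete. ∎

## VII. Low-energy quasi-solitons

We now explain why Eq. (3) is nevertheless accurate at low energies. Take $\rho=\nu=-1$ and set

$$
\mu=-1-\eta^2/2,\qquad\tau=\eta t,\qquad u=\eta e^{i\mu z}w(\mathbf r,\tau,z).
$$

The GPE becomes

$$
2i\partial_zw=\mathcal R(w)\equiv Hw+\eta^2\big(w_{\tau\tau}-w+2|w|^2w\big),\qquad H=-\nabla_\perp^2+r^2-2. \tag{16}
$$

On radial functions, $H$ has eigenvalues $0,4,8,\dots$, with ground state $\psi=e^{-r^2/2}$. Let $P$ be the orthogonal projection on $\psi$, and let $Q=1-P$. Note that $P\psi^3=\psi/2$.

Let $\hat w(\xi)$ be the Fourier transform in $\tau$. For $0\le\lambda<\pi/2$, define the space $\mathcal Y_\lambda$ of radial fields by the norm

$$
\|w\|_\lambda^2=\int(1+\xi^2)e^{2\lambda|\xi|}\,\|(H+1)\hat w(\xi)\|^2\,d\xi .
$$

The transverse norm here is equivalent to $\|w\|_{H^2}+\|r^2w\|$, which is an algebra norm in two dimensions. Young's convolution inequality then shows that $\mathcal Y_\lambda$ is an algebra. It embeds in $L^2\cap L^\infty$ and contains

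$$
w_0=\sqrt2\,\mathrm{sech}(\tau)\,\psi .
$$

**Theorem 2.** *For each $\varepsilon\in(0,\pi/2)$ there are $C,\eta_0>0$ with the following property. For $0<\eta<\eta_0$, there is a real profile $w_\eta$, radial and even in $\tau$, such that*

$$
\|w_\eta-w_0\|_0\le C\eta^2,\qquad\|\mathcal R(w_\eta)\|_0\le C\eta^2e^{-(\pi-\varepsilon)/\eta}. \tag{17}
$$

*For initial data in $\mathcal Y_0$, the solution of Eq. (16) exists and satisfies*

$$
\|w(z)-w_\eta\|_0\le e^{C\eta^2z}\Big(\|w(0)-w_\eta\|_0+e^{-(\pi-\varepsilon)/\eta}\Big) \tag{18}
$$

*for all $z\ge0$ at which the right-hand side is less than one.*

### A. Construction of the profile

We remove the resonant frequencies and solve the remaining problem. Exponentially accurate pulses of this general type are known for other wave equations [18].

Choose $\lambda<\pi/2$ and $k_0<2$ with $\lambda k_0=\pi-\varepsilon$. Let $\chi$ be the Fourier projection on $|\eta\xi|\le k_0$. The operator

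$$
\mathcal G_\eta=[H-\eta^2(1+\xi^2)]^{-1}\chi Q
$$

has norm at most $(4-k_0^2-\eta^2)^{-1}$ on $\mathcal Y_\lambda$ for small $\eta$. In the real, even subspace of $\mathcal Y_\lambda$, we solve

$$
w=2(1-\partial_\tau^2)^{-1}Pw^3-2\eta^2\mathcal G_\eta w^3. \tag{19}
$$

Without its last term, Eq. (19) is solved by $w_0$. Its linearization there is $1-\mathcal K$, where

$$
\mathcal Kw=12(1-\partial_\tau^2)^{-1}\big[\mathrm{sech}^2(\tau)\,P(\psi^2w)\big].
$$

The operator $\mathcal K$ is compact. To see this, note that $P(\psi^2w)$ is $\psi$ times a scalar function of $\tau$. After conjugation by the Fourier weight, the remaining scalar operator has a kernel bounded by

$$
C(1+\xi^2)^{-1}(1+|\xi-\xi'|)^2e^{-(\pi/2-\lambda)|\xi-\xi'|},
$$

which is square integrable.

An element of $\ker(1-\mathcal K)$ has the form $s(\tau)\psi$, with $s_{\tau\tau}-s+6\,\mathrm{sech}^2(\tau)s=0$. The decaying solutions are multiples of $\partial_\tau\,\mathrm{sech}\,\tau$, which is odd. By the Fredholm alternative, $1-\mathcal K$ is invertible on even functions.

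For $d=w-w_0$, Eq. (19) now reads

$$
d=(1-\mathcal K)^{-1}\big[O(\|d\|_\lambda^2)+O(\eta^2)\big].
$$

On a ball of radius $C\eta^2$, the right-hand side has Lipschitz constant $O(\eta^2)$. The contraction principle gives a solution $w_\eta$ in that ball. Its residual is

$$
\mathcal R(w_\eta)=2\eta^2(1-\chi)Qw_\eta^3 .
$$

Since $w_\eta^3$ is bounded in $\mathcal Y_\lambda$, and $1-\chi$ restricts to $|\xi|>k_0/\eta$, Eq. (17) follows.

### B. Propagation

The linear flow of Eq. (16) is an isometry of $\mathcal Y_0$, and the cubic term is locally Lipschitz there. Solutions thus exist as long as their norm stays bounded. While $d(z)=w(z)-w_\eta$ has norm at most one, Duhamel's formula and Eq. (17) give

$$
\|d(z)\|_0\le\|d(0)\|_0+C\eta^2\int_0^z\Big(\|d(z')\|_0+e^{-(\pi-\varepsilon)/\eta}\Big)dz' .
$$

Gronwall's inequality yields Eq. (18). ∎

The pulse $\eta w_\eta$ has energy $E=4\pi\eta+O(\eta^3)$, so $\pi/\eta=4\pi^2/E+O(E)$. Its residual is therefore $O(e^{-(4\pi^2-4\pi\varepsilon)/E})$. If it is launched exactly, its relative deformation stays below $e^{-(\pi-2\varepsilon)/\eta}$ for $z\le\varepsilon/(C\eta^3)$. This distance is of order $E^{-3}$, whereas the dispersion length is of order $E^{-2}$.

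The Ritz state (3) with the same energy has $a=1+O(\eta^2)$. After rescaling, it lies within $O(\eta^2)$ of $w_\eta$ in $\mathcal Y_0$. By Eq. (18), it stays within $O(\eta)$ of that profile over distances of order $\eta^{-2}\log(1/\eta)$.

## VIII. Discussions and conclusions

We have shown that the normal-GVD branch predicted in Refs. [4,5] corresponds to no exact localized steady state. The same conclusion holds for vortex, multi-hump and drifting states. Adding a quintic term to the defocusing Kerr nonlinearity, as proposed in Ref. [5], cannot produce a bounded one either.

At low energies, the obstruction is smaller than any power of $E$ (Theorem 2), which is consistent with the agreement between Ritz theory and simulations. At high energies, the oscillations reported in Ref. [5] cannot be interpreted as an instability of an exact STS, since none exists.

The proof relies on an unbounded cross-section in which the nonlinearity becomes weak far from the axis. Both features matter. In a uniform bounded guide with Neumann walls, $v=\eta\,\mathrm{sech}(\eta t)$ is an exact solution for $f=2|v|^2$; related homoclinic orbits are studied in Ref. [19]. For $V=r^2$ and the unbounded coefficient $g_1=2e^{r^2}$, the pulse $v=\eta\,\mathrm{sech}(\eta t)e^{-r^2/2}$ is exact, with $\mu=-1-\eta^2/2$.

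Several questions remain open. The exponent $4\pi^2/E$ is the one suggested by resonance with the first excited radial mode, but we have proved only an upper bound on the residual. Theorem 1 does not address states that breathe in $z$, or propagation constants outside the guided range of a fiber with a cladding. A description of the high-energy dynamics will require other methods.
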